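# Spin Exchange at First Order in the Tunneling: A Quantum Simulator of the $t$-$J$ Model with Contact Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Driven Hubbard models give access to $t$-$J$ models with tunable couplings, but their spin exchange is of second order in the tunneling, and it vanishes as the simulation is made more accurate. We show that the interaction-dependent tunneling of an auxiliary species generates exchange at first order. With one auxiliary atom per bond, of tunneling amplitude $t_{\rm m}$, a periodic drive without single-site addressing realizes the $t$-$J$ model for all couplings with $|\tilde t|/t+3|J|/4t_{\rm m}<1$, in any dimension and at any filling. The error in local observables is $O((t/U)^p)$ for any prescribed $p$, uniformly in the system size, and the range of couplings does not shrink with $p$. Arbitrary exchange tensors are obtained in the same way. We prove that the maximal exchange $4t_{\rm m}/3$ is optimal, and that without the auxiliary atoms the exchange must vanish with the double occupancy. We also give a version with static interactions, and one mediated by a Bose condensate.

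## I. Introduction

Atoms in a deep optical lattice interact only when they share a site. Magnetic couplings between sites therefore rely on super-exchange [1], in which an atom visits its neighbor virtually and returns. This mechanism underlies quantum magnetism with cold atoms [2]. Its strength, $J=4t^2/U$, is a small fraction of the tunneling $t$, because $t/U$ must be small for the spin model to be accurate.

Periodic driving makes super-exchange tunable. Bermudez and Porras [3] combined a moving optical lattice with the Hubbard blockade to obtain density-dependent tunnelings, and derived from them a $t$-$J$ model with adjustable $J/\tilde t$, where $\tilde t$ is the dressed tunneling. Related control of the exchange has been analyzed [4] and observed [5]. The effective model of Ref. [3] also contains three-site hopping of amplitude $J/4$, which is comparable to $\tilde t$ at large $J/\tilde t$. Later work showed that shaking can tune this term, and even cancel it in a chain [6]. Most recently, Han and Sachdev obtained exchange from resonantly driven bond orbitals [7]. In all these schemes the exchange is of second or higher order in the tunneling, and large ratios $J/\tilde t$ are reached by slowing the hopping down.

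Other methods meet a similar obstacle. Local phase pulses reprogram the terms already present in a fermionic Hamiltonian [8], while new terms are synthesized from commutators [9]. Collisional gates are fast at large rotation angles [10], but an accurate product formula needs small angles, and the duration of a commutator gate falls only as the square root of its angle [11]. Polar molecules and Rydberg atoms avoid the problem through long-range dipolar forces [12]. To our knowledge, no scheme based on contact interactions keeps $J$ of the order of the tunneling while its error tends to zero.

In this work, we construct such a scheme. We place an auxiliary atom, the *mediator*, in the bonding orbital of each lattice bond. On-site collisions make the sign of its tunneling depend on the spins at both ends of the bond. Since the mediator is in an eigenstate of its tunneling, its kinetic energy becomes a spin-spin interaction. No virtual process is involved. We prove that this yields the $t$-$J$ model to any order in $t/U$ at a fixed energy scale, and we determine the largest possible exchange.

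Several ingredients are known. Density-dependent tunneling from modulated or resonantly driven interactions appears in Refs. [3,13], and double wells on links serve as $\mathbb Z_2$ gauge fields in Ref. [14]. Controlled collisions are due to Ref. [15]. Conjugating an ancilla rotation by controlled phases is standard in digital simulation [16], and entanglement is known to catalyze Hamiltonian simulation [17]. The time-averaging of Ising couplings follows Ref. [18]. The new observation is that a delocalized mediator collides with both spins without being transported, so that the duration of a step is not limited by the tunneling time.

This article is organized as follows. Section II derives the effective Hamiltonian, bounds its error, and proves the limits on the exchange. Section III applies the scheme to doped magnets, and Sec. IV contains our conclusions.

## II. Mediator-assisted exchange

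We consider a periodic hypercubic lattice of even side in $d$ dimensions, with coordination number $z=2d$. Bonds are written $e=\langle ij\rangle$, with $i$ in sublattice A and $j$ in sublattice B, and $\hbar=1$. The fermions $f_{i\sigma}$ have density $n_i$ and spin $\mathbf S_i=\boldsymbol\sigma_i/2$, and we set $h_i=1-n_i$. The double occupancy and the hopping are

$$D=\sum_i n_{i\uparrow}n_{i\downarrow},\qquad K=\sum_{\langle ij\rangle,\sigma}\big(f^\dagger_{i\sigma}f_{j\sigma}+{\rm H.c.}\big)=K_0+K_++K_-,$$

where $K_0$ conserves $D$ and $K_\pm$ changes it by $\pm1$. The target is

$$H_\star=-\tilde tK_0+\sum_{\langle ij\rangle}\big(\mathbf S_i\cdot\mathsf J\,\mathbf S_j+Vh_ih_j\big),\tag{1}$$

with $\mathsf J$ any real $3\times3$ matrix. It conserves $D$, and at fixed particle number $\sum h_ih_j$ differs from $\sum n_in_j$ by a constant. For $D=0$, $\mathsf J=J\mathbb 1$ and $V=-J/4$, Eq. (1) is the $t$-$J$ model without three-site terms.

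### A. Scheme for a periodically-modulated Fermi gas with bond mediators

The mediators are spin-polarized fermions in a species-selective array of double wells. Bond $e$ has two orbitals, $m_{ie}$ and $m_{je}$, which overlap with sites $i$ and $j$ respectively. We define

$$X_e=m^\dagger_{ie}m_{je}+{\rm H.c.},\qquad M_i=\sum_{e\ni i}m^\dagger_{ie}m_{ie}.$$

Each double well initially holds one atom in its ground state, so that $X_e=1$. The driven Hamiltonian is

$$H(\tau)=-x_{\rm f}\,tK-x_{\rm m}t_{\rm m}\sum_eX_e+UD+x_g\sum_{i,\sigma}g_\sigma n_{i\sigma}M_i+H_1(\tau),\tag{2}$$

$$H_1(\tau)=\sum_i\Big[\boldsymbol\Omega\cdot\mathbf S_i+(-1)^i\big(\Delta_\uparrow n_{i\uparrow}+\Delta_\downarrow n_{i\downarrow}+\Delta_{\rm m}M_i\big)\Big].$$

The functions $x_{\rm f}(\tau),x_{\rm m}(\tau),x_g(\tau)\in[0,1]$ describe the two lattice depths and the overlap between the species. The term $H_1$ contains a uniform radio-frequency field $\boldsymbol\Omega(\tau)$ and state-dependent staggered potentials $\Delta(\tau)$ of the kind used in Ref. [3]. We assume $|g_\uparrow|\ne|g_\downarrow|$.

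The couplings $g_\sigma$ and the maximal values of $|\boldsymbol\Omega|$ and $|\Delta|$ are fixed multiples of $U>0$. The ratio $t_{\rm m}/t$ is fixed, and $t/U$ is the small parameter. Constants $C$ may depend on these fixed ratios, on $d$, on the target couplings in units of $t$, and on the order $p$ introduced below. They never depend on $t/U$, the lattice size or the state.

#### 1. Switchable interspecies interactions

*(i) On-site kicks.* A kick is an evolution with $x_{\rm f}=x_{\rm m}=0$. The term $UD$ commutes with every kick, and we remove its effect by extending the duration to a multiple of $2\pi/U$. Three kinds of kick are available exactly, in a time $O(1/U)$.

First, the staggered potentials reverse the sign of $K$, or that of all $X_e$.

Second, the spins on the two sublattices can be rotated independently. A uniform and a staggered rotation about $z$ combine into a rotation of one sublattice, and conjugation by uniform rotations changes its axis.

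Third, we can apply the controlled phase

$$W=\exp\Big(-{\rm i}\pi\sum_in_{i\downarrow}M_i\Big),\qquad W^2=1.\tag{3}$$

To do so, set $x_g=1$ for a time $\tau_1$, flip all spins, set $x_g=1$ for a time $\tau_2$, and flip them back. This gives $\exp(-{\rm i}\sum_{i,\sigma}\theta_\sigma n_{i\sigma}M_i)$, with $\theta_\uparrow=g_\uparrow\tau_1+g_\downarrow\tau_2$ and $\theta_\downarrow=g_\downarrow\tau_1+g_\uparrow\tau_2$. Since $g_\uparrow^2\neq g_\downarrow^2$, the angles obtained for $\tau_1,\tau_2>0$ fill an open cone. Such a cone contains a point equal to $(0,\pi)$ modulo $2\pi$.

*(ii) Exchange and hopping blocks.* Equation (3) implies

$$W^\dagger m_{ie}W=(-1)^{n_{i\downarrow}}m_{ie}=(h_i+\sigma^z_i)\,m_{ie}.$$

Let $F$ consist of a rotation of each sublattice followed by $W$. For any unit vectors $\mathbf u,\mathbf v$, the rotations can be chosen so that

$$F^\dagger\sum_eX_e\,F=Q(\mathbf u,\mathbf v):=\sum_eX_e\,P_i(\mathbf u)P_j(\mathbf v),\qquad P_i(\mathbf u)=h_i+\mathbf u\cdot\boldsymbol\sigma_i,\tag{4}$$

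where $P_i(\mathbf u)^2=1$. An *exchange block* applies $F$, lets the mediators tunnel for a time $s$ with $x_{\rm f}=x_g=0$, and undoes $F$. Its propagator is exactly $\exp[\mp{\rm i}st_{\rm m}Q(\mathbf u,\mathbf v)]$, with either sign available. The spins thus acquire a coupling that is linear in $t_{\rm m}$.

In a *hopping block*, only the fermions tunnel. In the interaction picture with respect to all on-site terms, its Hamiltonian is

$$H_I(\tau)=\mp x_{\rm f}(\tau)\,t\,\big(K_0+{\rm e}^{{\rm i}U\tau}K_++{\rm e}^{-{\rm i}U\tau}K_-\big).\tag{5}$$

For constant $x_{\rm f}$, its average over a period $2\pi/U$ is $\mp x_{\rm f}tK_0$.

All blocks are extended to multiples of $2\pi/U$, so the interaction picture coincides with the laboratory frame between them. Every block commutes with every $X_e$. The mediators therefore return exactly to their initial state after each block, and we may set $X_e=1$.

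*(iii) Effective Hamiltonian.* Opposite axes cancel the mixed density-spin terms. For $\epsilon=\pm1$,

$$\tfrac12\big[Q(\mathbf u,\epsilon\mathbf v)+Q(-\mathbf u,-\epsilon\mathbf v)\big]=\sum_{\langle ij\rangle}\big[h_ih_j+\epsilon\,(\mathbf u\cdot\boldsymbol\sigma_i)(\mathbf v\cdot\boldsymbol\sigma_j)\big].\tag{6}$$

Take the singular-value decomposition $\mathsf J=\sum_\alpha J_\alpha\mathbf u_\alpha\mathbf v_\alpha^{\sf T}$, and let $\|\mathsf J\|_1=\sum_\alpha J_\alpha$. Put $V_\alpha=VJ_\alpha/\|\mathsf J\|_1$, or $V_\alpha=V/3$ if $\mathsf J=0$. Adding the operators (6) for the axes $\mathbf u_\alpha,\mathbf v_\alpha$ with the weights

$$w_{\alpha\epsilon}=\tfrac12\big(V_\alpha+\epsilon J_\alpha/4\big)$$

gives the interaction in Eq. (1). Moreover, $\sum_{\alpha,\epsilon}|w_{\alpha\epsilon}|=\max\{\|\mathsf J\|_1/4,|V|\}$. A cycle of period $T$ with average Hamiltonian $H_\star$ therefore needs tunneling during a time $\rho T$, where

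$$\rho=\frac{|\tilde t|}{t}+\frac{\max\{\|\mathsf J\|_1/4,\,|V|\}}{t_{\rm m}}.\tag{7}$$

Kicks and rounding add a time $O(1/U)$ that does not grow with $T$. If $\rho<1$, they fit into the cycle once $UT$ is a sufficiently large constant. We call this the *basic cycle*. It is the case $p=1$ of our main result.

> **Theorem.** Let $\rho<1$ and let $p\geq1$ be an integer. There is a drive of the form (2), with period $T=C/U$, that has the following property. Let $O$ be a parity-preserving observable of the fermions, supported on a set of sites $Y$. For every initial state of the fermions and every multiple $\tau$ of $T$,
> $$\big|\langle O\rangle_\tau-\langle O\rangle^\star_\tau\big|\le C\,|Y|\,\|O\|\,\Big(\frac tU\Big)^{p}\,t\tau\,(1+t\tau)^d,\tag{8}$$
> where $\langle O\rangle^\star_\tau$ is the expectation value evolved under $H_\star$.

#### 2. Accuracy of the effective Hamiltonian

We first reduce the theorem to a condition on a single period, and then construct drives that meet it.

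*(i) From one period to many.* Let $\mathcal U_\lambda$ be the propagator of $\lambda H_I(\tau)$ over one period. We say that the drive has *order $p$* if

$$\mathcal U_\lambda={\rm e}^{-{\rm i}\lambda TH_\star}+O(\lambda^{p+1}).\tag{9}$$

We claim that Eq. (9) implies Eq. (8). The argument follows the commutator analysis of product formulas in Ref. [19]. It uses only that $H_I$ and $H_\star$ are sums of parity-preserving nearest-neighbor terms of norm at most $Ct$.

For such Hamiltonians, including time-dependent ones, the fermionic Lieb-Robinson bound [20] reads as follows. If $O'$ is $O$ evolved for a time at most $C\tau$, and $N_k$ is supported within a fixed distance of site $k$, then

$$\|[N_k,O']\|\le C\|N_k\|\|O\|\sum_{y\in Y}\min\{1,{\rm e}^{Ct\tau-|k-y|}\}.$$

Summing over $k$ gives

$$\sum_k\|[N_k,O']\|\le C\,|Y|\,\|O\|\,(1+t\tau)^d\max_k\|N_k\|.\tag{10}$$

Let $A(s)$ equal $H_I(s)$ on $[0,T]$ and $-H_\star$ on $[T,2T]$, and let $\mathcal V_\lambda(s)$ be the propagator of $\lambda A(s)$. By Eq. (9), $\mathcal V_\lambda:=\mathcal V_\lambda(2T)=1+O(\lambda^{p+1})$. Hence

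$$E_\lambda:={\rm i}\,\mathcal V_\lambda^\dagger\partial_\lambda\mathcal V_\lambda=\int_0^{2T}{\rm d}s_0\,\mathcal V^\dagger_\lambda(s_0)A(s_0)\mathcal V_\lambda(s_0)=O(\lambda^p).$$

We now apply $p$ times the identity

$$\mathcal V_\lambda^\dagger(s)B\mathcal V_\lambda(s)=B+{\rm i}\lambda\int_0^s{\rm d}s'\,\mathcal V_\lambda^\dagger(s')[A(s'),B]\mathcal V_\lambda(s').$$

This expresses $E_\lambda$ as a polynomial in $\lambda$ of degree less than $p$, plus a remainder of order $\lambda^p$. The polynomial must vanish, so

$$E_\lambda=({\rm i}\lambda)^p\!\!\int\limits_{0<s_p<\dots<s_0<2T}\!\!{\rm d}^{p+1}s\;\mathcal V^\dagger_\lambda(s_p)\,\big[A(s_p),\dots,[A(s_1),A(s_0)]\dots\big]\,\mathcal V_\lambda(s_p).\tag{11}$$

The nested commutator is a sum $\sum_kN_k$ of terms of range at most $p+1$, with $\|N_k\|\le Ct^{p+1}$.

The unitary $G_\lambda={\rm e}^{-{\rm i}TH_\star}\mathcal V_\lambda$ interpolates between the target evolution at $\lambda=0$ and the driven one at $\lambda=1$. For $\tau=NT$,

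$$\big\|\partial_\lambda\big(G_\lambda^{\dagger N}OG_\lambda^N\big)\big\|\le\sum_{n=1}^N\big\|[E_\lambda,G_\lambda^{\dagger n}OG_\lambda^n]\big\|.$$

Insert Eq. (11) and move $\mathcal V_\lambda(s_p)$ onto the observable. The observable has then evolved under nearest-neighbor Hamiltonians for a total time at most $5\tau$, so Eq. (10) applies. Each of the $N$ terms is at most $C|Y|\|O\|(tT)^{p+1}(1+t\tau)^d$. Integrating over $\lambda\in[0,1]$ and using $T=C/U$ proves Eq. (8).

*(ii) An explicit drive of order two.* Exchange blocks are exact exponentials, so the only difficulty is the ordinary super-exchange produced by Eq. (5). Over a full period, $H_I=\sum_\nu H_\nu{\rm e}^{{\rm i}\nu\tau}$ has the second Magnus term

$$\sum_{\nu>0}\frac{[H_\nu,H_{-\nu}]}{\nu}+\sum_{\nu\neq0}\frac{[H_0,H_\nu]}{\nu}.\tag{12}$$

During a multiple of $10\pi/U$, we choose

$$x_{\rm f}(\tau)=x_0\big[1+\kappa\cos(6U\tau/5)\big],\qquad\kappa=\sqrt{22}/5<1,\qquad x_0\le\frac1{1+\kappa}.$$

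Then $K_0$ appears at the frequencies $0$ and $\pm6U/5$, while $K_\pm$ appears at $\pm U$, $\pm11U/5$ and $\mp U/5$. The first sum in Eq. (12) is

$$\frac{x_0^2t^2}{U}\Big[1+\frac{\kappa^2}4\Big(\frac5{11}-5\Big)\Big][K_+,K_-]=0.$$

The second sum is linear in $K_\pm$. It is cancelled by repeating the same waveform after a pause of $\pi/U$, which sends $K_\pm\to-K_\pm$. This pair of windows equals an exponential of $K_0$ through second order.

We place the pair in the middle of the cycle. Half of each exchange block is applied before it, and the other half after it in reverse order. This symmetric product has order two. It exists whenever $\rho<1$ holds with $|\tilde t|$ replaced by $(1+\kappa)|\tilde t|\approx1.94|\tilde t|$.

*(iii) Arbitrary order at no cost in rate.* We now show that every order can be reached under the original condition $\rho<1$.

Consider $K_0$, $K_++K_-$, ${\rm i}(K_+-K_-)$ and the finitely many $Q(\mathbf u,\mathbf v)$ in use. Multiply them by $-{\rm i}t/U$ and treat them as free noncommuting letters. After truncating its Dyson series beyond degree $p$, each block becomes an element $\gamma$ of the free nilpotent Lie group $\mathcal N$ of step $p$ on these letters. This element depends neither on the lattice nor on $t/U$.

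Scaling the tunneling amplitudes by $\lambda\geq0$ multiplies degree $k$ by $\lambda^k$. We denote this dilation by $\delta_\lambda$. It is an automorphism for $\lambda>0$, and it is physically allowed for $\lambda\le1$.

Fix a finite list of blocks. It contains those of a basic cycle, and the three hopping blocks with $x_{\rm f}=1$ only for $U\tau$ in $[0,2\pi]$, $[0,\pi]$ or $[\pi/2,3\pi/2]$, all with both signs. Up to sign, the degree-one parts of the last three are $(2\pi,0,0)$, $(\pi,0,2)$ and $(\pi,-2,0)$. Positive combinations of the list therefore span all letters. Let $\Sigma$ be the semigroup generated by the $\delta_\lambda\gamma$, with $\gamma$ in the list and $\lambda\ge0$.

*Step 1: $\Sigma=\mathcal N$.* This is an instance of a known phenomenon for semigroups in nilpotent groups [21], and we give a direct proof. Let $\mathcal N_k$ consist of the elements whose logarithm starts at degree $k$ or higher. We have just seen that $\Sigma$ maps onto $\mathcal N/\mathcal N_2$.

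Assume that it maps onto $\mathcal N/\mathcal N_k$, and work modulo $\mathcal N_{k+1}$. Then $\mathcal N_k$ is a central vector group, and its intersection with $\Sigma$ is a convex cone, by multiplication and dilation. For Lie elements $a$ of degree $1$ and $b$ of degree $k-1$, choose $\gamma_\pm,\gamma'_\pm\in\Sigma$ that equal ${\rm e}^{\pm a},{\rm e}^{\pm b}$ modulo $\mathcal N_k$. The discrepancies are central, so

$$\gamma_+^n\,\gamma_+'^{\,n}\,\gamma_-^n\,\gamma_-'^{\,n}=\exp\big(n^2[a,b]+O(n)\big)\in\Sigma\cap\mathcal N_k.$$

Thus the closure of the cone contains every $[a,b]$. These brackets occur with both signs and span degree $k$. A dense convex subset of a finite-dimensional vector space is the whole space, so $\Sigma$ maps onto $\mathcal N/\mathcal N_{k+1}$. Induction gives the claim.

*Step 2: the cost of an element.* Let $\Sigma_n$ be the compact set of products of $n$ blocks with $\lambda\le n$. These sets cover $\mathcal N$, so by Baire's theorem one of them has an interior point. Multiplying by the inverse of that point, which lies in $\Sigma$, shows that some $\Sigma_{n'}$ contains a neighborhood of the identity. Applying $\delta_{1/n'}$ gives a neighborhood $\mathcal B$ whose elements are products of $n'$ physically allowed blocks.

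Guivarc'h's estimate [22] states that every $\gamma\in\mathcal N$ is a product of at most $C(1+|\gamma|)$ elements of such a neighborhood. Here $|\gamma|=\max_k\|(\log\gamma)_k\|^{1/k}$, with $(\log\gamma)_k$ the component of degree $k$. Hence $\gamma$ can be implemented in a time $C(1+|\gamma|)/U$.

*Step 3: infrequent corrections.* Choose $\eta>0$ with $(1+\eta)\rho<1$. Let $\gamma_0={\rm e}^{Z+Z'}$ be the basic cycle for $(1+\eta)H_\star$, with period $T_0$. Here $Z$ has degree one and $Z'$ contains the higher degrees. After $n$ cycles, the required correction is

$$\gamma_{\rm c}={\rm e}^{-n(Z+Z')}{\rm e}^{nZ}.$$

Every term in the Baker-Campbell-Hausdorff series of $\log\gamma_{\rm c}$ contains $nZ'$ at least once. A term of degree $k$ therefore has at most $k-1$ factors of $n$, and $|\gamma_{\rm c}|\le Cn^{1-1/p}$. By Step 2, the product $\gamma_0^n\gamma_{\rm c}={\rm e}^{nZ}$ takes a time

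$$T\le nT_0+Cn^{1-1/p}/U.$$

Fix $n$ so large that $T\le(1+\eta)nT_0$, and scale all tunneling amplitudes by $T/[(1+\eta)nT_0]\le1$. The resulting cycle equals ${\rm e}^{-{\rm i}TH_\star}$ through degree $p$. This is Eq. (9), and the theorem is proved. ∎

#### 3. Static interspecies interactions

The overlap need not be switched. If $x_g\equiv1$, the kick $W$ can be replaced by multi-tone photon-assisted tunneling of the mediators. Suppose that $U$, $g_\uparrow$ and $g_\downarrow$ are integer multiples of a frequency $\omega$, with $g_\uparrow/\omega$ even and $g_\downarrow/\omega$ odd. Suppose also that $U>2L\omega$, where $L=z(|g_\uparrow|+|g_\downarrow|)/\omega$. We show that the theorem then holds for $\rho<1/(4L+2)$.

*(i) Tunneling.* A mediator hop changes the interaction energy by $k\omega$, with $|k|\le L$ and $k\equiv n_{i\downarrow}-n_{j\downarrow}\pmod 2$. A fermion hop changes it by $k\omega$, with $|k|\le L$ if it conserves $D$ and $|k|>L$ otherwise. Consider the waveform

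$$\mathcal D(\tau)=\frac1{2L+1}\sum_{|k|\le L}{\rm e}^{{\rm i}k\omega\tau},\qquad|\mathcal D|\le1.$$

With $x_{\rm f}=\mathcal D(\tau)$, the operator $K$ averages over a period $2\pi/\omega$ to $K_0/(2L+1)$. With $x_{\rm m}=\mathcal D(\tau-\pi/\omega)$, a mediator hop acquires the sign $(-1)^k$, so $\sum_eX_e$ averages to $Q(\mathbf e_z,\mathbf e_z)/(2L+1)$. To keep $x_{\rm f},x_{\rm m}\geq0$, we apply the negative part of $\mathcal D$ in a second period, conjugated by a sign-reversing kick. The tunneling time grows by the factor $4L+2$.

*(ii) Rotations.* The staggered potentials commute with the interactions and act as before. A uniform rotation must now work for all the detunings $(g_\uparrow-g_\downarrow)M$, with $M=0,\dots,z$. This is a control problem on $SU(2)^{z+1}$.

Commutators of the detuning term with the uniform fields give $\bigoplus_MM^kS^x$ and $\bigoplus_MM^kS^y$ for all $k\geq0$. By the Vandermonde determinant, these generate the whole Lie algebra. For a right-invariant system on a compact connected semisimple group, this condition implies that bounded controls reach every element in exactly the same time [23], and hence in any longer time. Choosing a multiple of $4\pi/\omega$ also removes the spin-independent phases. All the required rotations are thus exact.

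*(iii) Errors.* We apply Sec. II A 2 to fermions and mediators together. The target is Eq. (1) with $X_e$ multiplying each interaction term, so it conserves every $X_e$. The letters are now the sine and cosine components of $H_I$ in each rotated frame. Since these trigonometric functions are linearly independent, finitely many blocks with tunneling restricted to subintervals, taken with both signs, again span all letters positively. The rest of the proof is unchanged.

### B. Scheme for a periodically-modulated Fermi-Bose mixture

The double wells can be replaced by an ideal Bose gas on the same lattice as the fermions. We return to switchable interactions and substitute in Eq. (2)

$$X_e\to b_i^\dagger b_j+{\rm H.c.},\qquad M_i\to b^\dagger_ib_i,\qquad t_{\rm m}\to t_{\rm b}.$$

The bosons start in a uniform coherent state with $\bar n$ atoms per site. Equations (3) and (4) remain exact. We use the drive of the theorem for

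$$t_{\rm m}=2\bar n\,t_{\rm b},$$

so the exchange is also Bose-enhanced. We claim that the bound (8) acquires only the additional term

$$C\,|Y|\,\|O\|\,t\tau\,(1+t\tau)^d\,\big({\rm e}^{zt_{\rm m}\tau/\bar n}-1\big),\tag{13}$$

which is $O(1/\bar n)$ at fixed $t_{\rm m}\tau$.

By linearity it suffices to treat pure states. Let $\psi(s)$ be the state in the interaction picture. Put $\beta_i=b_i-\sqrt{\bar n}$ and $r(s)=\max_i\|\beta_i\psi(s)\|$, so that $r(0)=0$. The commutator $[b_i,H_I]$ vanishes outside exchange blocks, and equals $\pm x_{\rm m}t_{\rm b}\sum_jP_iP_jb_j$ inside them, with $j$ running over the neighbors of $i$. Duhamel's formula and Grönwall's inequality give

$$r(s)\le zt_{\rm b}\int_0^s\big(\sqrt{\bar n}+r\big)\,{\rm d}s',\qquad \sqrt{\bar n}+r(s)\le\sqrt{\bar n}\,{\rm e}^{zt_{\rm b}s}.$$

We also have

$$X_e-2\bar n=\sqrt{\bar n}\,(\beta_i+\beta_j)+\beta^\dagger_i\beta_j+{\rm H.c.}$$

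For any operator $B$ acting only on the fermions, the Cauchy-Schwarz inequality then yields

$$\big|\langle\psi|B\,(X_e-2\bar n)|\psi\rangle\big|\le\|B\|\big(4\sqrt{\bar n}\,r+2r^2\big)\le2\bar n\,\|B\|\big({\rm e}^{2zt_{\rm b}s}-1\big).\tag{14}$$

Let $O(s)$ be $O$ evolved backwards from $\tau$ to $s$ with $X_e$ replaced by $2\bar n$. This reference evolution acts only on the fermions, and it is precisely the one covered by the theorem. We find

$$\Big|\frac{\rm d}{{\rm d}s}\langle\psi(s)|O(s)|\psi(s)\rangle\Big|\le t_{\rm b}\sum_e\big|\langle\psi|[P_iP_j,O(s)]\,(X_e-2\bar n)|\psi\rangle\big|.$$

Using Eqs. (14) and (10) and integrating over $s$ proves Eq. (13).

### C. Limits on the exchange strength

*(i) With bond mediators.* Replace the on-site terms of Eq. (2) by arbitrary parity-preserving on-site terms that conserve each $n_i$. They may be site-dependent and arbitrarily strong. We require only that their propagator $R(\tau)$ returns to the identity, up to a phase, after the period $T$. By Sec. II A 2 with $p=1$, the average of $H_I$ governs the local dynamics as $tT\to0$.

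Define $\mathsf J$ by restricting this average to singly occupied sites and taking its expectation value in an arbitrary state of the mediators. Then

$$\|\mathsf J\|_1\le4t_{\rm m}.\tag{15}$$

To see this, note that fermion hopping changes $n_i$ and does not contribute. On a singly occupied site, we expand

$$R^\dagger m_{ie}R=\mu_{i0}+\sum_\alpha\sigma_i^\alpha\mu_{i\alpha},$$

where the $\mu$'s are odd operators on the mediator orbitals at $i$. Tracing $\{m_{ie},m_{ie}^\dagger\}=1$ over the spin gives $\sum_\alpha\{\mu_{i\alpha},\mu^\dagger_{i\alpha}\}\le1$. Take the spin axes at $i$ and $j$ along the singular vectors of $\mathsf J$. Then $J_\alpha$ is the time average of $-4x_{\rm m}t_{\rm m}\langle\mu^\dagger_{i\alpha}\mu_{j\alpha}+{\rm H.c.}\rangle$.

Since $\mu^\dagger_{i\alpha}\mu_{j\alpha}=-\mu_{j\alpha}\mu^\dagger_{i\alpha}$, the Cauchy-Schwarz inequality can be applied in both orders. Averaging the two bounds gives

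$$2\big|\langle\mu^\dagger_{i\alpha}\mu_{j\alpha}\rangle\big|\le\tfrac12\big\langle\{\mu_{i\alpha},\mu_{i\alpha}^\dagger\}+\{\mu_{j\alpha},\mu_{j\alpha}^\dagger\}\big\rangle.$$

Summing over $\alpha$ proves Eq. (15).

For $\tilde t=V=0$, the theorem reaches every tensor with $\|\mathsf J\|_1<4t_{\rm m}$, so the bound is sharp. The hopping of a single fermion across a bond has norm at most $t$ in any frame, which also forces $|\tilde t|\le t$. For the $t$-$J$ model, the overall energy scale allowed by $\rho<1$ is therefore within a factor of two of the best possible in this class, at every ratio $J/\tilde t$.

*(ii) Without mediators.* Consider two fermions on two sites, with tunneling amplitudes bounded by $t$ and arbitrary on-site drives. The drives need not be periodic, so this covers both dressed super-exchange and collisional gates. Let $q(\tau)$ be the probability of double occupancy, and let $\phi$ be the $2\times2$ matrix of singly occupied amplitudes.

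On-site terms act on $\phi$ by local unitaries and preserve the concurrence $\mathcal C=2|\det\phi|$. Tunneling changes $\phi$ at a rate at most $2t\sqrt q$ in the Frobenius norm. Since $|{\rm d}\det\phi|\le\|\phi\|\,\|{\rm d}\phi\|$,

$$|\dot{\mathcal C}|\le4t\sqrt{q(\tau)}.\tag{16}$$

Starting from $|{\uparrow\downarrow}\rangle$, the $t$-$J$ model gives $\mathcal C=|\sin J\tau|$, which reaches one at $\tau=\pi/2|J|$. A simulator that attains even half of this value at that time must satisfy

$$|J|\le4\pi t\sqrt{q_{\max}}.\tag{17}$$

Likewise, $\sqrt{q(\tau)}\le2t\tau$ and Eq. (16) give $\mathcal C\le4t^2\tau^2$. An exchange gate of small angle $\theta$ thus takes a time at least $\sqrt{\sin\theta}/2t$.

The mediated scheme escapes both limits. An exchange angle $\theta$ takes a time $3\theta/4t_{\rm m}+O(1/U)$. For $p\ge2$ and fixed $t\tau$, Eq. (8) bounds the double occupancy per site by $O(t^2/U^2)$ at the end of each period, if it vanishes initially. The same holds within a period, because $n_{i\uparrow}n_{i\downarrow}$ commutes with all on-site terms, so $\|n_{i\uparrow}n_{i\downarrow}\psi\|$ changes by only $O(tT)$. The double occupancy therefore tends to zero at fixed $J/t$.

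## III. Applications of the mediator-assisted quantum simulator

### A. Doped antiferromagnets: the $t$-$J$ model

For isotropic exchange, six exchange blocks suffice. They implement three operators of the form (6), through the identity

$$4\,\mathbf S_i\cdot\mathbf S_j-h_ih_j=(h_ih_j+\sigma^z_i\sigma^z_j)-(h_ih_j-\sigma^x_i\sigma^x_j)-(h_ih_j-\sigma^y_i\sigma^y_j).$$

The theorem gives the $t$-$J$ model, with either sign of each coupling, whenever

$$\frac{|\tilde t|}{t}+\frac{3|J|}{4t_{\rm m}}<1.\tag{18}$$

For comparison, the scheme of Ref. [3] gives $J=4\xi\,t\,{\rm J}_r(\eta)$. Here ${\rm J}_r(\eta)$ is a Bessel function of the driving strength, and $\xi$ is the small parameter of the super-exchange expansion. At the supersymmetric point $J=2\tilde t$, both couplings vanish as $\xi\to0$, while the three-site amplitude stays at $\tilde t/2$.

At the same point, and with $t_{\rm m}=t$, Eq. (18) allows any $J<0.8\,t$. The explicit second-order drive allows any $J<0.58\,t$. These values do not change as $t/U\to0$, and all unwanted terms, including three-site hopping, are contained in the error (8).

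### B. Anisotropic magnets: the $t$-$XXZ$ model and general exchange

The state-dependent drive of Ref. [3] gives a $t$-$XXZ$ model with $|J_\perp|\le|J_z|$. Here we take $\mathsf J={\rm diag}(J_\perp,J_\perp,J_z)$ and $V=-J_z/4$, and the only condition is

$$\frac{|\tilde t|}t+\frac{2|J_\perp|+|J_z|}{4t_{\rm m}}<1.$$

This includes the easy-plane regime and the doped $XY$ model. Three unequal diagonal entries give the $t$-$XYZ$ model. An antisymmetric part of $\mathsf J$ gives a Dzyaloshinskii-Moriya coupling oriented from A to B. In each case, a nearest-neighbor density interaction with $|V|\le\|\mathsf J\|_1/4$ can be chosen freely without reducing the other couplings.

## IV. Conclusions and Outlook

We have shown that contact interactions can produce spin exchange at first order in the tunneling. The resulting simulator reproduces the local dynamics of the $t$-$J$ model, and of its anisotropic extensions, to any order in $t/U$ at a fixed energy scale. Its maximal exchange is optimal among high-frequency drives with the same mediators and on-site controls that conserve the fermion number. Equation (17) shows that the two-component Hubbard model cannot combine a fixed $J/t$ with vanishing double occupancy.

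The price is an additional species and a pulsed drive. The exact version needs $2d$ mediator orbitals per site. The condensate version uses an ordinary lattice, but needs noninteracting bosons at large filling. Our results are asymptotic statements within the single-band description. The constants in Eq. (8) have not been optimized, and they may grow with $p$ and as $\rho\to1$, so we make no claim about the gain at a particular experimental value of $U/t$. The drives of order one and two in Sec. II A 1–2 are explicit, whereas for higher orders, and for the rotations with static interactions, we have proved existence only.

It would be useful to find short explicit cycles of higher order, and to include higher bands and boson-boson collisions. It also remains open whether hopping and exchange can act simultaneously, which could close the factor of two left in Sec. II C.
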